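\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\at}{{\tilde a}}
\newcommand{\ft}{{\tilde f}}
\newcommand{\gt}{{\tilde g}}
\newcommand{\ut}{{\tilde u}}
\newcommand{\vt}{{\tilde v}}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\rder}[2]{\frac{\partial_r #1}{\partial #2}}

\begin{document}

\title{Doubles of graded manifolds and the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voronov's \textit{double} of a graded $QS$- or $QP$-manifold is a
homological vector field on its cotangent or anticotangent bundle.
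We give a short proof of his theorem, for both parities at once,
together with the weights, the uniqueness and the converse. The
momenta are treated as constants, and the Hamiltonian of the double
is obtained as the \textit{curvature} of the single function
$x^ap_a$. The master equation is then the Bianchi identity.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld's double can be written as a homological vector field on a
cotangent bundle. For Lie bialgebras this description goes back to
Lecomte and Roger~\cite{LR}. For the Lie bialgebroids of Mackenzie and
Xu~\cite{MX} it was developed by Roytenberg~\cite{R}.
Voronov~\cite{V} showed that no linear structure is needed. Suppose a
graded manifold $M$ carries a homological vector field $Q$ of weight
$q$ and a compatible Schouten bracket. Then $T^*M$, suitably graded,
carries a homological vector field $Q_D$, again of weight $q$, which
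is characterized by three natural properties. For an even bracket the
same is true of $\Pi T^*M$. These are Theorems~5.1--5.3 of~\cite{V},
and our purpose is to give a simpler proof of them.

The substance of the theorem is the \textit{master equation}
$\{H,H\}=0$ for the Hamiltonian $H$ that encodes $Q$ and the bracket.
In~\cite{V} it is split into three equations, one for each axiom.
The two that involve the bracket are obtained by evaluating them on
test functions, with the derived brackets of
Kosmann-Schwarzbach~\cite{KS}, and then recovering a Hamiltonian from
its derived brackets. Later work treats all three together, by
computing the Jacobiators of higher derived brackets
(\cite{V2}; see also~\cite[\S2]{M}), or by representing Hamiltonians
as vector fields on the infinite-dimensional manifold of
functions~\cite{V3}. In each case the axioms on $M$ have to be
translated into an equation on $T^*M$.

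The idea of this paper is that the translation can be skipped. In a
chart, regard the momenta $p_a$ as constants and put
\[
  F=x^ap_a,\qquad H=QF-\tfrac12[F,F],\qquad D=Q-[F,\ ],
\]
where $[\ ,\ ]$ is the bracket on $M$. Thus $H$ is the curvature of
the ``connection'' $D$. The derivative of $H$ in $p_a$ is $Dx^a$, and
therefore
\[
  \tfrac12\{H,H\}=DH=0
\]
by the Bianchi identity. The axioms are applied to the one function
$F$, and there is nothing to recover afterwards. The grading comes
from the same formula, since it is the one in which $F$ has the weight
that makes its curvature homogeneous.

The ingredients are known. The closest earlier result is
\cite[Theorem~5]{V3}, which relates the canonical bracket to the
commutator of the vector fields $\Phi\mapsto H(x,\partial\Phi)$ on the
space of functions. Testing identities on equal arguments with odd
constants is used in~\cite{V2}. Deducing $d^2=0$ from the Bianchi
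identity of a tautological element is a familiar way to treat the
Chevalley--Eilenberg differential. Our only contribution is the
shortcut: take for $\Phi$ a linear function whose coefficients are the
momenta themselves, and \emph{define} $H$ as its curvature. The proof
of the converse is the usual derived bracket argument~\cite{KS}, and
is included for completeness.

Section~\ref{brackets} fixes the definitions.
Section~\ref{bianchi} proves the master equation.
In Section~\ref{doubles} we deduce the theorem and its converse. The
only facts taken without proof are the classical properties of the
canonical brackets. The ``almost'' Schouten bracket, which
in~\cite{V} is added to the double by choosing a connection on $M$,
is a separate construction and is not discussed here.

\textbf{Conventions.} Manifolds are supermanifolds, a tilde denotes
parity, and repeated indices are summed. Functions may be defined only
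locally, and in formulas they have a definite parity. Derivatives are
left ones unless marked by $r$, so that to first order
$\delta u=\delta x^a\,\partial u/\partial x^a
+(\partial_r u/\partial p_a)\,\delta p_a$.

\section{Even and odd brackets}\label{brackets}

A \textit{graded manifold}~\cite[\S4]{V} has local coordinates $x^a$
with integer \textit{weights} $w_a$, unrelated to their parities $\at$
and respected by the changes of coordinates. As in~\cite[\S2]{KV}, we
treat the two kinds of brackets together.

\begin{de}
A \textit{bracket of parity $\e$} on $M$ is a bilinear operation of
parity $\e$ on functions such that
\begin{align}
  [f,g]&=-(-1)^{(\ft+\e)(\gt+\e)}[g,f],\label{anti}\\
  [f,gh]&=[f,g]h+(-1)^{(\ft+\e)\gt}g[f,h],\label{leib}\\
  [f,[g,h]]&=[[f,g],h]+(-1)^{(\ft+\e)(\gt+\e)}[g,[f,h]].\label{jac}
\end{align}
An odd vector field $Q$ \textit{preserves} the bracket if
\begin{equation}\label{pres}
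  Q[f,g]=[Qf,g]+(-1)^{\ft+\e}[f,Qg],
\end{equation}
and it is \textit{homological} if $Q^2=0$. A manifold with a bracket
and a homological field preserving it is a \textit{$QS$-manifold} if
$\e=1$ and a \textit{$QP$-manifold} if $\e=0$. It is \textit{graded,
with weights $q$ and $s$}, if $M$ is graded, $w(Qf)=w(f)+q$ and
$w([f,g])=w(f)+w(g)+s$.
\end{de}

Put $\ka=\e+1$. Let $N=T^*M$ if $\e=1$ and $N=\Pi T^*M$ if $\e=0$.
The fiber coordinates $p_a$ have parity $\at+\ka$ and transform by
$p_a=(\partial x^{a'}/\partial x^a)\,p_{a'}$. We identify $M$ with the
zero section, and we use the letters $f,g,h$ for functions on $M$ and
for their pullbacks to $N$. The \textit{canonical bracket} on $N$ is
\begin{equation}\label{can}
  \{u,v\}=\langle u,v\rangle
     -(-1)^{(\ut+\ka)(\vt+\ka)}\langle v,u\rangle,
  \qquad\text{where}\quad
  \langle u,v\rangle=\rder{u}{p_a}\,\der{v}{x^a}.
\end{equation}
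It is classical that this is a bracket of parity $\ka$ and does not
depend on the coordinates. A vector field preserves it exactly when it
preserves the canonical symplectic form.

From~\eqref{can} we read off $\{u,g\}=\langle u,g\rangle$. In
particular,
\begin{equation}\label{basic}
  \{f,g\}=0,\qquad \{u,x^a\}=\rder{u}{p_a}.
\end{equation}
If an odd vector field $Z$ on $N$ preserves the canonical bracket,
then applying it to $\{f,g\}=0$ gives
\begin{equation}\label{swap}
  \{f,Zg\}=(-1)^{\ft+\e}\{Zf,g\}.
\end{equation}

\section{The curvature of the tautological function}\label{bianchi}

Let $M$ be a $QS$- or $QP$-manifold, and fix a chart. Extend $Q$ and
$[\ ,\ ]$ to functions polynomial in the momenta by treating the
momenta as constants:
\[
  Q(fc)=(Qf)\,c,\qquad [cf,gc']=c\,[f,g]\,c'
\]
for polynomials $c,c'$ in the $p_a$. This is an extension of scalars,
so $Q^2=0$ and \eqref{anti}--\eqref{pres} remain true.

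\begin{de}
The \textit{tautological function} of the chart is $F=x^ap_a$. Its
\textit{curvature} $H$ and its \textit{covariant differential} $D$ are
\[
  H=QF-\tfrac12[F,F],\qquad D=Q-[F,\ ].
\]
\end{de}

The function $F$ has parity $\ka$. Hence $H$ has parity $\e$, and $D$
is an odd vector field that annihilates the momenta.

\begin{lm}\label{key}
We have $\langle H,\ \rangle=D$ and $DH=0$. Consequently, $\{H,H\}=0$.
\end{lm}

\begin{proof}
A variation of the momenta changes $F$ by $\delta F=x^a\delta p_a$.
By~\eqref{anti}, the bracket $[\ ,\ ]$ is symmetric on functions of
parity $\ka$, so
\[
  \delta H=Q\,\delta F-[F,\delta F]=(Dx^a)\,\delta p_a.
\]
Thus $\langle H,\ \rangle=(Dx^a)\,\partial/\partial x^a=D$. Next,
\begin{equation}\label{eqbianchi}
  DH=Q^2F-\Bigl(\tfrac12\,Q[F,F]+[F,QF]\Bigr)+\tfrac12\,[F,[F,F]].
\end{equation}
The first term is zero. So is the second, because~\eqref{pres}
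and~\eqref{anti} give $Q[F,F]=[QF,F]-[F,QF]=-2[F,QF]$. So is the
third, because~\eqref{jac} and~\eqref{anti} give
$[F,[F,F]]=-2[F,[F,F]]$. Finally, $\tilde H+\ka=1$, so~\eqref{can}
yields $\{H,H\}=2\langle H,H\rangle=2DH=0$.
\end{proof}

\section{Doubles of graded $QS$- and $QP$-manifolds}\label{doubles}

Let $M$ be graded, with weights $q$ and $s$. Define the \textit{total
weight} on $N$ by
\begin{equation}\label{total}
  W(x^a)=w_a,\qquad W(p_a)=q-s-w_a.
\end{equation}
This is the induced weight plus $q-s$ times the fiberwise degree. The
transformation law of the momenta respects it, so $N$ is a graded
manifold.

\begin{thm}[Voronov]\label{main}
Let $M$ be a graded $QS$- or $QP$-manifold with weights $q$ and $s$,
and let $\lambda\in\mathbb R$. There is exactly one odd vector field
$Q_D$ on $N$ such that
\begin{enumerate}
  \item $Q_D$ preserves the canonical bracket;
  \item $Q_D$ is tangent to $M$ and restricts there to $Q$;
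  \item $\{f,Q_Dg\}=\lambda[f,g]$ for all functions $f,g$ on $M$.
\end{enumerate}
This field is homological and has total weight $q$. In every chart it
is the Hamiltonian vector field of $QF-\frac{\lambda}{2}[F,F]$.
\end{thm}

\begin{proof}
Replacing the bracket by $\lambda[\ ,\ ]$, we may assume $\lambda=1$.

\textit{Uniqueness.} By~\eqref{basic}, a function that commutes with
all $x^b$ does not depend on the momenta. If it also vanishes on $M$,
it is zero. Let $Y$ be the difference of two fields satisfying
(1)--(3). By~(2), all $Yx^a$ and $Yp_a$ vanish on $M$. By~(3), $Yx^a$
commutes with all $x^b$, so $Yx^a=0$. Applying $Y$ to
$\{p_a,x^b\}=\delta_a^b$ now gives $\{Yp_a,x^b\}=0$, so $Yp_a=0$.
Hence $Y=0$.

This argument works over any open subset of $M$. Fields constructed in
charts will therefore agree on overlaps, and it remains to consider
one chart.

\textit{Existence.} Put $Q_D=\{H,\ \}$. The Jacobi identity for the
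canonical bracket gives~(1), and together with Lemma~\ref{key} it gives
\[
  Q_D^2=\tfrac12\{\{H,H\},\ \}=0.
\]
By the same lemma, \eqref{anti} and~\eqref{can},
\begin{equation}\label{explicit}
  Q_Df=Df=Qf+(-1)^{\ft+\e}[f,x^a]\,p_a,\qquad
  Q_Dp_a=-(-1)^{\at}\der{H}{x^a}.
\end{equation}
Since $H$ vanishes at $p=0$, setting $p=0$ here gives~(2). Property~(3)
follows from~\eqref{swap} and~\eqref{explicit}:
\[
  \{f,Q_Dg\}=(-1)^{\ft+\e}\langle Q_Df,g\rangle
  =[f,x^a]\,\der{g}{x^a}=[f,g].
\]

\textit{Weight.} We have $W(F)=q-s$. Hence both terms of $D$ have
weight $q$, and both terms of $H$ have weight $2q-s$.
By~\eqref{explicit}, $Q_Dx^a$ has weight $W(x^a)+q$, and $Q_Dp_a$ has
weight $2q-s-w_a=W(p_a)+q$.
\end{proof}

\begin{rem}
The graded manifold $N$ with the field $Q_D$ is the double $DM$
of~\cite{V}. Indeed, $QF=(Qx^a)\,p_a$ is the Hamiltonian of $Q$.
By~(3), the quadratic function $S=-\frac12[F,F]$ satisfies
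$\{f,\{S,g\}\}=[f,g]$, which is the relation that defines the Schouten
or Poisson tensor in~\cite[\S1]{V}. For $\e=0$, the linear term is
taken in~\cite[Theorem~5.2]{V} with the opposite sign. That is our
theorem for the field $-Q$, which satisfies the same hypotheses.
\end{rem}

{\footnotesize The equality $\frac12\{H,H\}=DH$ uses none of the
axioms $Q^2=0$, \eqref{pres}, \eqref{jac}. The three terms
of~\eqref{eqbianchi} have degrees $1$, $2$, $3$ in the momenta. So they
are $\frac12\{QF,QF\}$, $\{QF,S\}$ and $\frac12\{S,S\}$, the three
expressions that are treated separately in~\cite{V}.\par}

\begin{thm}[Voronov]\label{converse}
Let $M$ be a graded manifold, and let $Z$ be a homological vector
field on $N=T^*M$ \textup(respectively, $\Pi T^*M$\textup). Suppose
that $Z$ preserves the canonical bracket, is tangent to $M$, and that
$[f,g]:=\{f,Zg\}$ is a function on $M$ whenever $f$ and $g$ are. Then
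$Q:=Z|_M$ and $[\ ,\ ]$ make $M$ a $QS$-manifold
\textup(respectively, a $QP$-manifold\textup), and $Z=Q_D$ with
$\lambda=1$. If $Z$ has weight $q$ in the grading~\eqref{total}, then
$Q$ has weight $q$ and the bracket has weight $s$.
\end{thm}

\begin{proof}
Restricting $Z^2=0$ to $M$ gives $Q^2=0$. Write
$f'=(-1)^{\ft+\e}Zf$, so that $[f,g]=\{f',g\}$ by~\eqref{swap}. This
gives the Leibniz rule~\eqref{leib}. It also gives~\eqref{anti}:
\[
  \{f',g\}=-(-1)^{(\ft+\e)(\gt+\ka)}\{g,f'\}
          =-(-1)^{(\ft+\e)(\gt+\e)}[g,f].
\]
Since $Z^2=0$, we have $Z[f,g]=\{Zf,Zg\}$, that is,
$[f,g]'=\{f',g'\}$. So the canonical Jacobi identity for $f',g',h$
is~\eqref{jac}, term by term.

The functions $Zf-Qf$ and $Zg-Qg$ vanish on $M$, and by~\eqref{can}
so does their canonical bracket. Expanding it and using
$\{Qf,Qg\}=0$, we obtain
\[
  Q[f,g]=\{Zf,Zg\}|_M=\{Qf,Zg\}+\{Zf,Qg\}
        =[Qf,g]+(-1)^{\ft+\e}[f,Qg],
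\]
which is~\eqref{pres}. The equality $Z=Q_D$ follows from the
uniqueness in Theorem~\ref{main}, where weights played no part.
Finally, the canonical bracket has total weight $s-q$. So if $Z$ has
weight $q$, then $Q$ has weight $q$ and $[\ ,\ ]$ has weight $s$.
\end{proof}

\begin{ex}
Let $M=\Pi E$ for a Lie bialgebroid $E$, with base coordinates $x^a$
of weight $0$ and fiber coordinates $\xi^i$ of weight $1$. Then $q=1$
and $s=-1$, so $F=x^ap_a+\xi^i\pi_i$ has weight $2$. Thus $W(p_a)=2$
and $W(\pi_i)=1$, which is Roytenberg's grading~\cite{R}. If the base
is a point, $F=\xi^i\pi_i$ is the canonical pairing between a Lie
bialgebra and its dual.
\end{ex}

\begin{ex}
Let $M$ be an ordinary Poisson manifold, with $Q=0$. Then $H$ is the
Poisson bivector and $Q_D$ is the Lichnerowicz differential. The
coefficients of $[F,[F,F]]$ are the Jacobiators of the coordinates. So
in this case Lemma~\ref{key} is the classical coordinate formula for
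the Schouten square of a bivector, written as a generating function.
\end{ex}

\begin{thebibliography}{9}

\bibitem{KV}
H.~Khudaverdian and Th.~Voronov,
\emph{Thick morphisms, higher Koszul brackets, and
$L_\infty$-algebroids}, arXiv:1808.10049.

\bibitem{KS}
Y.~Kosmann-Schwarzbach,
\emph{From Poisson algebras to Gerstenhaber algebras},
Ann. Inst. Fourier \textbf{46} (1996), 1243--1274.

\bibitem{LR}
P.~Lecomte and C.~Roger,
\emph{Modules et cohomologies des big\`ebres de Lie},
C.~R. Acad. Sci. Paris S\'er.~I Math. \textbf{310} (1990), 405--410.

\bibitem{MX}
K.~C.~H. Mackenzie and P.~Xu,
\emph{Lie bialgebroids and Poisson groupoids},
Duke Math. J. \textbf{73} (1994), 415--452.

\bibitem{M}
R.~A. Mehta,
\emph{On homotopy Poisson actions and reduction of symplectic
$Q$-manifolds}, arXiv:1009.1280.

\bibitem{R}
D.~Roytenberg,
\emph{Courant algebroids, derived brackets and even symplectic
supermanifolds}, Ph.D. thesis, Berkeley, 1999, arXiv:math/9910078.

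\bibitem{V}
Th.~Voronov,
\emph{Graded manifolds and Drinfeld doubles for Lie bialgebroids},
Quantization, Poisson Brackets and Beyond, Contemp. Math., vol.~315,
Amer. Math. Soc., 2002, pp.~131--168, arXiv:math/0105237.

\bibitem{V2}
Th.~Voronov,
\emph{Higher derived brackets and homotopy algebras},
J. Pure Appl. Algebra \textbf{202} (2005), 133--153,
arXiv:math/0304038.

\bibitem{V3}
Th.~Voronov,
\emph{``Nonlinear pullbacks'' of functions and $L_\infty$-morphisms
for homotopy Poisson structures},
J. Geom. Phys. \textbf{111} (2017), 94--110, arXiv:1409.6475.

\end{thebibliography}

\end{document}
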